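\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\title{The Age of a Spin in the Two-Dimensional Voter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of the age of a spin, {\it i.e.}, the time since its last flip, in the $q$-state voter model on the square lattice, for every $2\le q\le\infty$. A typical age at time $t$ is a random power of $t$. For $q=\infty$, the fraction of spins older than $t^\alpha$ tends to $\prod_{n\ge1}(1-\alpha^n)^3$. The average age is instead controlled by a vanishing fraction of very old spins. We find the large-deviation law of these spins and prove that the average age equals $t\exp[-(\phi+o(1))\sqrt{8\ln t}\,]$, with $\phi=\arccos q^{-1/2}$. It thus grows more slowly than $t$, but faster than any smaller power of $t$. This settles a question of Frachebourg, Krapivsky, and Redner, and rules out the logarithmic growth that they tentatively proposed.

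\medskip
PACS numbers: 02.50.Ey, 05.40.Fb, 05.70.Ln
\end{abstract}
\maketitle

\section{INTRODUCTION AND PROBLEM STATEMENT}

As a system coarsens, interfaces become sparse and each spin flips less and less often. A natural measure of this slowing down is the age $A=t-\tau$ of a spin whose last flip before time $t$ occurred at time $\tau$, with $\tau=0$ if it has never flipped. If $P(\tau,t)$ is the distribution of $\tau$, the fraction of spins older than $a$ and the average age are
\begin{equation}
Q(a,t)=\int_0^{t-a}d\tau\,P(\tau,t),\qquad
T=\langle A\rangle=\int_0^t da\,Q(a,t).
\end{equation}

We study these quantities in the voter model \cite{lig}. Each site, at unit rate, copies the state of a randomly chosen nearest neighbor. The initial states are independent and uniform among $q$ values, and for $q=\infty$ they are all different. In one dimension this is the Potts model with zero-temperature Glauber dynamics. For that chain with $q=\infty$, Frachebourg, Krapivsky, and Redner \cite{fkr} found $P(\tau,t)\simeq2/(\pi\sqrt{t^2-\tau^2})$, so that $T\simeq(1-2/\pi)t$. No-flip probabilities of the chain at finite $q$ have been treated by Pfaffians \cite{dhp}, coalescing Brownian paths \cite{fins}, and Painlev\'e equations \cite{dc}.

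In all the cases solved in Ref.~\cite{fkr}, the average age either saturates or grows linearly. The authors asked whether coarsening can produce an intermediate growth law. On numerical grounds they pointed to the two-dimensional voter model, where they thought the growth might be logarithmic.

Earlier work on the history of one spin in two dimensions concerns time windows of length comparable to $t$. The persistence probability is $e^{-\Theta(\ln^2t)}$, as found in Refs.~\cite{bfk,hg} and proved in Refs.~\cite{bcg88,mm}. The law of large numbers for occupation times \cite{cg83} implies $T/t\to0$. To our knowledge, the growth law of $T$ has remained open.

Here we prove three asymptotic formulas for the square lattice. Throughout,
\begin{equation}
L=\ln t,\qquad \phi=\arccos q^{-1/2},
\end{equation}
with $\phi=\pi/2$ for $q=\infty$, and $f\ll g$ means $f/g\to0$ as $t\to\infty$. Typical ages obey
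\begin{equation}
Q(t^\alpha,t)\to H_q(\alpha),\qquad 0<\alpha<1,
\label{typical}
\end{equation}
with $H_q$ given in Eqs.~(\ref{Hq}) and (\ref{Hinf}). Much larger ages obey
\begin{equation}
\ln Q(te^{-s},t)=-\bigl[2\phi^2+o(1)\bigr]\frac{L}{s},
\qquad (\ln L)^3\ll s\ll L .
\label{tail}
\end{equation}
Our main result follows from this tail:
\begin{equation}
T=t\exp\Bigl\{-\bigl[\phi+o(1)\bigr]\sqrt{8\ln t}\Bigr\}.
\label{main}
\end{equation}

Equation (\ref{typical}) belongs to the theory of diffusive clustering, in which planar coalescing walks converge to Kingman's coalescent \cite{cg86,bcg86}. It is the counterpart of the laws found by Fleischmann and Greven \cite{fg} for interacting diffusions on the hierarchical group. Such limit theorems involve a bounded number of walks and events of probability of order one. The average age is determined by an exponentially rare event involving a number of walks of order $\sqrt{\ln t}$. Large deviations are known for Kingman's coalescent itself \cite{dps}, but weak convergence does not transfer them to the lattice. Our main task is to obtain them there, with the exact constant.

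In Sec.~II we express the age through coalescing walks and derive matching upper and lower estimates for their coalescence. In Sec.~III we obtain Eq.~(\ref{typical}). In Sec.~IV we prove Eq.~(\ref{tail}), first for finite $q$ and then for $q=\infty$, and deduce Eq.~(\ref{main}) together with all positive moments of the age. Section~V lists some remaining questions.

\section{COALESCING ANCESTRAL LINES IN THE PLANE}

Trace the state of the origin backward through the copying events, and let $r$ denote time measured backward from $t$. The ancestral lines that start from the origin at all $r\in[0,a]$ are coalescing random walks with unit jump rate \cite{lig}. Let $N(r)$ be the number of distinct lines at a time $r\ge a$. Its law depends only on $a$ and $r$. The spin is older than $a$ when its $N(t)$ ancestors have the same initial state, which gives the standard relation \cite{dhp,fins}
\begin{equation}
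Q(a,t)=\bigl\langle x^{N(t)-1}\bigr\rangle,\qquad x=1/q .
\label{dual}
\end{equation}
For $q=\infty$ this reads $Q(a,t)=\Prob[N(t)=1]$.

We use three known properties of coalescing walks. First, adding lines cannot decrease the number present at later times. Second, a finite system can be built from independent {\it free} walks $X_1,X_2,\ldots$ by deleting one walk whenever two surviving walks meet. The choice of which to delete may depend on the past in any way. Third, if every site is initially occupied, the density after a time $v$ is asymptotic to $\ln v/(\pi v)$ \cite{bg}.

We assume $a\ge t^{\alpha_0}$ for a fixed $\alpha_0>0$, and take $t$ large. The positive constants $C,c$ may change from line to line and may depend on $\alpha_0$ and on a fixed $x\in(0,1)$. An event is called {\it negligible} if its probability is at most $Ce^{-cL^2}$.

The Fourier representation of the free propagator gives
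\begin{equation}
G(y,v)\le G(0,v)=\bigl[e^{-v/2}I_0(v/2)\bigr]^2=\frac{1+O(1/v)}{\pi v},
\qquad G(0,v)-G(y,v)\le \frac{C|y|^2}{v^2}.
\label{G}
\end{equation}
Also, a walk reaches a distance $R\le v$ within a time $v$ with probability at most $Ce^{-cR^2/v}$.

We call a set of lines {\it confined} at time $r$ if all are within distance $L\sqrt r$ of the origin. We call it {\it regular} if, in addition, all mutual distances are at least $\sqrt r/L$. The number of lines ever created is one plus a Poisson variable of mean $a\le e^L$. Failure of confinement at a given time $r\ge a$ is therefore negligible. By the Cauchy--Schwarz inequality, it remains so when weighted by $N(r)$.

We follow the lines through {\it blocks} of time $[r,re^h]\subset[a,t]$, with $(\ln L)^{3/2}\le h\le\ln r$. For such a block put
\begin{equation}
p=\frac{h}{\ln r},\qquad \delta=p+\frac{\ln L}{h}.
\end{equation}
Let $v$ be the time elapsed since the start of the block, and set $v_0=rL^{-4}$ and $v_1=r(e^h-1)$. Let $\sigma_{ij}$ be the first time $v\ge v_0$ at which the free walks $i$ and $j$ coincide. We say that they are in {\it contact} if $\sigma_{ij}\le v_1$. If the block starts with at most $L$ lines in a regular configuration, a meeting before $v_0$ is negligible.

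We first compute contact probabilities. Let $Z$ be the difference of two free walks, and let
$g(v)=\int_0^vG(0,2w)\,dw=(2\pi)^{-1}\ln v+O(1)$. The Markov property at the first visit to the origin gives
\begin{equation}
\int_{v'}^{v}\Prob(Z_w=0)\,dw\;\le\;
g(v)\Prob\bigl(Z\text{ visits }0\text{ in }[v',v]\bigr)
\;\le\;\int_{v'}^{2v}\Prob(Z_w=0)\,dw .
\label{hit}
\end{equation}
For $v_0\le v\le v_1$ we have $g(v)=[1+O(\delta)]\ln r/(2\pi)$. Equations (\ref{G}) and (\ref{hit}) then yield
\begin{equation}
\Prob(\sigma_{ij}\le v)\le(1+C\delta)\frac{\ln(2v/v_0)}{\ln r},
\qquad
\Prob(\sigma_{ij}\le v_1)\ge(1-C\delta)\,p .
\label{pair}
\end{equation}
The upper bound holds for all starting points. The lower bound holds for confined starting points, and follows by keeping only $w\ge L^2r$ in the first integral of Eq.~(\ref{hit}).

Next consider three walks $i,j,l$, and condition on $X_i$ and $X_j$ up to the time $\sigma=\sigma_{ij}\le v_1$. For $w\ge\sigma$, the conditional probability that $X_i(w)=X_l(w)$ is at most $G(0,2w-\sigma)$. By Eq.~(\ref{hit}), the walks $i$ and $l$ meet in $[\sigma,v_1]$ with conditional probability at most $(1+C\delta)\ln(4v_1/\sigma)/\ln r$. Moreover, Eq.~(\ref{pair}) gives
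\[
\Bigl\langle\ln\frac{4v_1}{\sigma}\,;\,\sigma\le v_1\Bigr\rangle
=\int_{v_0}^{4v_1}\frac{dv}{v}\Prob[\sigma\le\min(v,v_1)]
\le(1+C\delta)\frac{\ln^2(8v_1/v_0)}{2\ln r},
\]
where the semicolon restricts the average to the event shown. We add the two possible orders of the contacts and use $\ln(v_1/v_0)=h+O(\ln L)$. For all starting points, this gives
\begin{equation}
\Prob(\sigma_{ij}\le v_1,\ \sigma_{il}\le v_1)\le(1+C\delta)\,p^2 .
\label{triple}
\end{equation}

Let $\pi_{ij}=\Prob(\sigma_{ij}\le v_1\mid X_i)$. Taking $X_l$ to be an independent copy of $X_j$ in Eq.~(\ref{triple}) bounds $\langle\pi_{ij}^2\rangle$ from above, while Eq.~(\ref{pair}) bounds $\langle\pi_{ij}\rangle$ from below. For confined starting points we obtain $\langle(\pi_{ij}-p)^2\rangle\le C\delta p^2$, and hence
\begin{equation}
\bigl\langle|\pi_{ij}-p|\bigr\rangle\le C\sqrt\delta\,p .
\label{conc}
\end{equation}
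Thus nearly all paths are equally good targets. This fact lets us treat a diverging number of lines without computing higher correlations.

To bound coalescence from above, we must prevent an atypical path from absorbing many others. We use a stopping device of Maillard and Mountford \cite{mm}, with thresholds that Eq.~(\ref{conc}) allows us to choose sharply. For $k$ free walks define
\[
D_j(v)=\sum_{i>j}\Prob(\sigma_{ji}\le v\mid X_j).
\]
This function is nondecreasing and right-continuous, and depends only on $X_j$ up to time $v$. Given numbers $d_j>0$, call walk $j$ {\it retired} from the first time at which $D_j(v)\ge d_j$. When two survivors meet, delete the retired one if exactly one is retired, and otherwise delete the one with the higher label.

At the end of the block, mark walk $i$ if
\begin{itemize}
\item[(i)] it has retired, or
\item[(ii)] it had a contact with some $j<i$ at a time when $j$ was not retired, or
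\item[(iii)] it ends within distance $\sqrt{re^h}/L$ of a free walk $j<i$.
\end{itemize}
Let $w_i$ be the probability that $i$ is marked, given $X_1,\ldots,X_{i-1}$. For fixed $j$, the contributions of case (ii), summed over $i>j$, total at most $d_j$. By Eq.~(\ref{G}), case (iii) contributes at most $Ck/L^2$ to each $w_i$. So $\sum_iw_i$ has a deterministic upper bound. For $\lambda\ge0$, the partial products of the factors $\exp[\lambda{\bf 1}_{i\text{ marked}}-(e^\lambda-1)w_i]$ form a supermartingale. The number $K$ of marked walks therefore satisfies
\begin{equation}
\ln\langle e^{\lambda K}\rangle\le(e^\lambda-1)
\Bigl\{\sum_jd_j+\sum_j\Prob[D_j(v_1)\ge d_j]+\frac{Ck^2}{L^2}\Bigr\}.
\label{marks}
\end{equation}

Suppose that the block starts from a regular set of $k\le\min(L,1/p)$ lines. Outside a negligible event, there is no meeting before $v_0$ and all the walks end confined. The unmarked walks then survive and form a regular set. We keep this set, or the empty set if the negligible event occurs, and call its size $k'$.

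Choose $d_j=(k-j)p+\delta^{1/4}$. Equation (\ref{conc}) and Markov's inequality give $\Prob[D_j(v_1)\ge d_j]\le C\delta^{1/4}$. With $e^\lambda=1/z$, Eq.~(\ref{marks}) becomes
\begin{equation}
\langle z^{k'}\rangle\le2z^k
\exp\Bigl[\Bigl(\frac1z-1\Bigr)\frac{pk^2}{2}+C\delta^{1/4}k\Bigr],
\qquad x\le z\le1 .
\label{upper}
\end{equation}
The factor 2 covers the negligible event, whose probability is smaller than $x^L\le z^k$.

The same construction supplies an initial regular set. Take the $n\le L$ lines that start at the times $ja/n$, $j=1,\ldots,n$, and follow them to time $2a$. At a time $w$ after the later of their starting times, two free walks coincide with probability at most $G(0,a/n+2w)$. By Eq.~(\ref{hit}), they meet before time $2a$ with probability at most $C(\ln L)/L$. Each walk runs for a time at least $a$, so the estimate for case (iii) still applies. Now count every meeting as a contact, and use Eq.~(\ref{marks}) with $d_j=\sqrt{n(\ln L)/L}$. We obtain a regular set of $n_0$ lines at time $2a$, with
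\begin{equation}
\langle z^{n_0}\rangle\le2z^n\exp\bigl[Cn\sqrt{n(\ln L)/L}\,\bigr],
\qquad x\le z\le1 .
\label{start}
\end{equation}
If $n$ is fixed, a union bound shows that all $n$ lines are distinct and regular at time $2a$ with probability tending to one.

We now bound coalescence from below. Start a block with $k$ confined lines, and suppose that $\theta=kp$ and $\delta$ are small. Two free walks in contact cannot both survive. Therefore $M$ disjoint pairs in contact imply at least $M$ deletions.

Call $i$ and $j$ {\it linked} if they are in contact and $\pi_{ij},\pi_{ji}\le2p$. Given either path, a link has probability at most $2p$. Since $\langle\pi_{ij};\pi_{ij}>2p\rangle\le2\langle|\pi_{ij}-p|\rangle$, its unconditional probability is at least $(1-C\sqrt\delta)p$.

Place all $k$ labels in a pool and repeat the following step until the pool is empty. Remove the lowest label $i$ and reveal $X_i$. Test the other labels in the pool, in order, for a link with $i$. At the first success, stop testing and remove that label too. Let $M$ be the number of successful steps.

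Given the history, the paths in the pool are independent. Each path $X_j$ is a free path conditioned to avoid a set $B_j$, namely the paths linked to one of the revealed paths against which $j$ has been tested. The free probability of $B_j$ is at most $2\theta$. Two labels $i,j$ in the pool are thus linked with conditional probability at least
\[
\Prob(\text{link},\,X_i\notin B_i,\,X_j\notin B_j)\ge(1-C\sqrt\delta-8\theta)\,p ,
\]
where the left side refers to free paths. Given $X_i$ as well, the tests are independent, and their success probabilities have a sum $W\le2\theta/(1-2\theta)$. Some test succeeds with probability at least $W-W^2/2\ge(1-C\theta)W$. Averaging over $X_i$, we find that a step with $\ell+1$ labels in the pool satisfies
\begin{equation}
\Prob(\text{success}\mid\text{history})\ge(1-\gamma)\,\ell p,
\qquad\gamma=C(\theta+\sqrt\delta).
\label{step}
\end{equation}

Let $x\le z\le1$, assume $\gamma'=\gamma+2\theta/x<1$, and put $B=(1/z-1)(1-\gamma')p$ and $F(\ell)=e^{B\ell(\ell-1)/2}$. Consider the product of $F(\text{pool size})$ and one factor $1/z$ for each success so far. In a step that begins with $\ell+1$ labels, this product is multiplied on average by at least
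\[
e^{-B\ell}\Bigl[1+(1-\gamma)\ell p\bigl(z^{-1}e^{-B(\ell-1)}-1\bigr)\Bigr]\ge1 .
\]
The inequality follows from $z^{-1}e^{-B(\ell-1)}-1\ge(1/z-1)(1-\theta/x)$ and $e^{B\ell}\le1+B\ell(1+\theta/x)$. Hence $\langle z^{-M}\rangle\ge F(k)$. The number $k''$ of lines at the end of the block is at most $k-M$, so
\begin{equation}
\langle z^{k''}\rangle\ge z^k
\exp\Bigl[(1-\gamma')\Bigl(\frac1z-1\Bigr)\frac{pk(k-1)}{2}\Bigr].
\label{lower}
\end{equation}
This matches Eq.~(\ref{upper}) for large $k$ and small $\theta$ and $\delta$.

The pairing procedure has two further consequences. There is a constant $\theta_0>0$ such that, for $2\le k\le\theta_0/p$ and small $\delta$,
\begin{equation}
\langle M\rangle\ge\frac{pk(k-1)}{4},\qquad
\Prob\bigl(k''\le\lfloor3k/4\rfloor\bigr)\ge\Bigl(\frac{kp}{8}\Bigr)^{k/2}.
\label{two}
\end{equation}
The first follows from $\langle z^{-M}\rangle\ge F(k)$ by taking $x=1/2$ and letting $z\uparrow1$. For the second, require the first $\lceil k/4\rceil\le k/2$ steps to succeed. Each of them has $\ell\ge k/4$ in Eq.~(\ref{step}).

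The last estimate we need is
\begin{equation}
\langle N(r)\rangle\le\frac{CL}{\ln(r/a)}
\qquad\text{for }r\le t,\quad\ln(r/a)\ge(\ln L)^3 .
\label{down}
\end{equation}
To prove it, compare with a lattice that is fully occupied at time $a$. The density bound and confinement give $\langle N(2a)\rangle\le CL^3$. From time $2a$ on, use blocks with $h=(\ln L)^{3/2}$, and put $y=(N-1)h/L$.

If $N\le\theta_0/p$, apply the first bound in Eq.~(\ref{two}) directly. Otherwise apply it to disjoint groups of $\lfloor\theta_0/p\rfloor$ lines. In both cases, starting from a confined configuration, $y$ decreases on average by at least $cy^2/(1+y)$. This function is convex, so the mean $\bar y_b$ after $b$ blocks obeys
\[
\bar y_{b+1}\le\bar y_b-\frac{c\,\bar y_b^{\,2}}{1+\bar y_b}+Ce^{-cL^2}.
\]
Once $\bar y_b\le1/L$, we have $\langle N\rangle\le2$ at all later times. Until then, the last term can be absorbed by halving $c$. Thus $\bar y_b$ falls below one within $O(\ln L)$ blocks, and below $C/j$ after $j$ further blocks. The first stage uses a logarithmic time $O((\ln L)^{5/2})$, so we may take $jh\ge\frac12\ln(r/a)$. This proves Eq.~(\ref{down}).

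\section{AGING OF TYPICAL SPINS}

Let $a=t^\alpha$ and $u=\ln(1/\alpha)$. Denote by ${\cal N}_k(u)$ the death process that starts from $k$ and jumps from $j$ to $j-1$ at rate $\binom j2$. As $k\to\infty$, it converges in law to the number ${\cal N}(u)$ of lineages in Kingman's coalescent. This number is finite for $u>0$ and has no fixed discontinuities \cite{king}.

We first recover the limit theorem of Cox and Griffeath \cite{cg86} in the form needed here. Start with a fixed number $k$ of regular lines at a time $t^{\alpha+o(1)}$. Divide the remaining time into $m$ blocks with a common value of $p$. Then $p=u/m+O(m^{-2})+o(1)$ and $\delta=p+o(1)$.

By Eq.~(\ref{pair}), a given pair is in contact with probability $p+O(p^2)+o(1)$. Two different pairs are both in contact with probability $O(p^2)$, by independence or by Eq.~(\ref{triple}). The configuration at the end of a block is again regular with probability $1-o(1)$. So $j$ lines become $j-1$ with probability $\binom j2u/m$ and otherwise remain $j$, up to errors $O(m^{-2})+o(1)$. Let $t\to\infty$ and then $m\to\infty$. The number of lines at time $t$ converges in law to ${\cal N}_k(u)$, uniformly over regular starting configurations.

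We apply this in two ways. First, any fixed number $k$ of equally spaced lines are regular at time $2a$ with probability tending to one. Letting $k\to\infty$ gives, for every $\ell$,
\[
\limsup_{t\to\infty}\Prob[N(t)\le\ell]\le\Prob[{\cal N}(u)\le\ell].
\]
Second, for $\alpha<\alpha'<1$, Eq.~(\ref{down}) shows that $N(t^{\alpha'})$ is bounded in probability. By Eq.~(\ref{G}) and confinement, the survivors at time $2t^{\alpha'}$ are regular with probability tending to one. Therefore
\[
\liminf_{t\to\infty}\Prob[N(t)\le\ell]\ge\Prob[{\cal N}(\ln(1/\alpha'))\le\ell].
\]
Letting $\alpha'\downarrow\alpha$ shows that $N(t)$ converges in law to ${\cal N}(u)$. By Eq.~(\ref{dual}), this proves Eq.~(\ref{typical}) with $H_q(\alpha)=\langle q^{1-{\cal N}(u)}\rangle$.

The generating function $\langle x^{{\cal N}(u)}\rangle$ is the probability that the Wright--Fisher diffusion started at $x$ has been absorbed at 1 by time $u$. Kimura's expansion of this probability \cite{kimura} in Legendre polynomials ${\cal P}_j$ gives
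\begin{equation}
H_q(\alpha)=1+\frac q2\sum_{j\ge1}(-1)^j
\Bigl[{\cal P}_{j-1}\Bigl(1-\frac2q\Bigr)-{\cal P}_{j+1}\Bigl(1-\frac2q\Bigr)\Bigr]
\alpha^{j(j+1)/2}.
\label{Hq}
\end{equation}
For two states, $H_2(\alpha)=1-\frac32\alpha+\frac78\alpha^6-\frac{11}{16}\alpha^{15}+\cdots$. For $q=\infty$, Jacobi's identity turns the series into a product:
\begin{equation}
H_\infty(\alpha)=\sum_{j\ge0}(-1)^j(2j+1)\alpha^{j(j+1)/2}
=\prod_{n\ge1}(1-\alpha^n)^3 .
\label{Hinf}
\end{equation}

Since $H_q(\alpha)\ge H_\infty(\alpha)>0$ for every $\alpha<1$, we already have $T=t^{1-o(1)}$. To go further we must let $\alpha$ approach one as $t$ grows.

\section{AGING OF RARE SPINS AND THE AVERAGE AGE}

Now let $a=te^{-s}$ with $(\ln L)^3\ll s\ll L$, and put $u=s/L$. For any fixed $x=\cos^2\phi\in(0,1)$, we show that
\begin{equation}
u\ln\bigl\langle x^{N(t)}\bigr\rangle\to-2\phi^2 .
\label{ld}
\end{equation}
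By Eq.~(\ref{dual}), this is Eq.~(\ref{tail}) for finite $q$. The idea is to trade the term quadratic in $k$ in Eqs.~(\ref{upper}) and (\ref{lower}) for a shift of $z$. The cost of this shift is simplest in Fisher's angular variable \cite{fisher}, $z=\cos^2\psi$.

We begin with the upper bound. Fix $\mu>0$ and an integer $m>\mu/x$, and let $n=\lfloor\mu/u\rfloor$. Then $n\to\infty$ and $n(\ln L)/L\to0$. Divide $[2a,t]$ into $m$ blocks of equal $h$. In each block $\delta\to0$, and we may replace $p$ in Eq.~(\ref{upper}) by its largest value, $p=[1+o(1)]u/m$. Put $\theta=np$, so that $\theta\to\mu/m<x$.

Start from the regular set of Eq.~(\ref{start}), and after each block keep only the regular subset constructed in Sec.~II. Call the successive sizes $n_0\ge n_1\ge\cdots\ge n_m$, and let $\Phi_b(z)=\langle z^{n_b}\rangle$. Discarding lines can only reduce $N(t)$, so $\langle x^{N(t)}\rangle\le\Phi_m(x)$.

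With $B=(1/z-1)p$, every integer $k$ between 0 and $n$ satisfies
\[
z^ke^{Bk^2/2}\le\sum_{\kappa=0}^ne^{-B\kappa^2/2}\bigl(ze^{B\kappa}\bigr)^k,
\]
because the term $\kappa=k$ equals the left side. Equation (\ref{upper}) therefore gives, uniformly for $x\le z\le1$,
\begin{equation}
\Phi_{b+1}(z)\le e^{o(n)}\max_{0\le\kappa\le n}
e^{-B\kappa^2/2}\,\Phi_b\bigl(ze^{B\kappa}\bigr).
\label{rec}
\end{equation}

Write $z=\cos^2\psi$, $\Delta=B\kappa$, and $z'=ze^\Delta$. Since $\Delta\le\theta\tan^2\psi$,
\[
\frac1{z'}-1\ge\tan^2\psi-\frac\Delta z\ge\Bigl(1-\frac\theta x\Bigr)\tan^2\psi\ge0 .
\]
So $z'=\cos^2\psi'$ with $0\le\psi'\le\psi$, and the recursion stays in $[x,1]$. Also $\Delta=2\int_{\psi'}^\psi\tan\chi\,d\chi\ge2(\psi-\psi')\tan\psi'$. It follows that
\[
\frac{B\kappa^2}{2}=\frac{\Delta^2}{2p\tan^2\psi}
\ge\frac2p\Bigl(1-\frac\theta x\Bigr)(\psi-\psi')^2 .
\]
For $\psi=0$, the first and last expressions both vanish.

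Iterate Eq.~(\ref{rec}) $m$ times. If the angle goes from $\phi$ to $\psi$, the squares of its increments sum to at least $(\phi-\psi)^2/m$. By Eq.~(\ref{start}) and $\cos^2\psi\le e^{-\psi^2}$, we have $\Phi_0(\cos^2\psi)\le e^{-n\psi^2+o(n)}$. Hence
\[
\limsup_{t\to\infty}u\ln\bigl\langle x^{N(t)}\bigr\rangle
\le-\min_{\psi}\Bigl[2\Bigl(1-\frac{\mu}{mx}\Bigr)(\phi-\psi)^2+\mu\psi^2\Bigr].
\]
As $m\to\infty$, the right side tends to $-2\phi^2\mu/(\mu+2)$. Letting $\mu\to\infty$ proves the upper bound in Eq.~(\ref{ld}).

For the lower bound, fix a small $\eta>0$ and let $r_0=ae^{\eta s}$. By Eq.~(\ref{down}), the event $E=\{N(r_0)\le n\}$ has probability at least $1/2$ for $n=\lceil2C/(\eta u)\rceil$. Divide $[r_0,t]$ into $m$ blocks of equal $h$, with endpoints $r_0,\ldots,r_m$. On $E$, Eq.~(\ref{lower}) applies in every block that starts confined. We may use in it the lower bound $p=(1-\eta)u/m$ and a common value $\gamma'=O(1/m)+o(1)$, at fixed $\eta$.

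Let $\Psi_b(z)=\langle z^{N(r_b)};E\rangle$ and $B=(1/z-1)(1-\gamma')p$, with $x\le z<1$. For large $m$ we have $Bn\le1$, so for $k\le n$ and any real $\Delta$,
\[
\frac{Bk(k-1)}2\ge\Delta k-\frac{\Delta^2}{2B}-\frac12 .
\]
Provided that $ze^\Delta\le1$, Eq.~(\ref{lower}) gives
\begin{equation}
\Psi_{b+1}(z)\ge e^{-1/2-\Delta^2/(2B)}\,\Psi_b\bigl(ze^\Delta\bigr)-Ce^{-cL^2}.
\end{equation}
The last term accounts for failure of confinement.

Put $\psi_b=b\phi/m$, and choose $z=\cos^2\psi_{b+1}$ and $ze^\Delta=\cos^2\psi_b$. Then $0\le\Delta\le2(\phi/m)\tan\psi_{b+1}$, so
\[
\frac{\Delta^2}{2B}\le\frac{2\phi^2}{(1-\gamma')m^2p}.
\]
Since $\Psi_0(1)\ge1/2$ and $1/u\ll L^2$, iteration yields
\[
u\ln\bigl\langle x^{N(t)}\bigr\rangle\ge u\ln\Psi_m(x)
\ge-\frac{2\phi^2}{(1-\gamma')(1-\eta)}-o(1).
\]
Taking $t\to\infty$, $m\to\infty$, and $\eta\to0$, in this order, completes the proof of Eq.~(\ref{ld}).

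For $q=\infty$ we need the probability that a single line remains. The upper bound follows from $\Prob[N(t)=1]\le\langle x^{N(t)-1}\rangle$ by letting $x\to0$ after $t\to\infty$. For the lower bound, we first reduce the number of lines to a small multiple of $1/u$ and then merge the rest.

Fix a small $\beta<1/10$ and let $r_*=te^{-5\beta s}$. Apply Eq.~(\ref{ld}) with $r_*$ in place of $t$, with $(1-5\beta)s$ in place of $s$, and with $x=e^{-\pi^2/\beta}$. Since $x^{\beta/u}=e^{-\pi^2/u}$,
\begin{equation}
\Prob[N(r_*)\le\beta/u]\ge\bigl\langle x^{N(r_*)}\bigr\rangle-e^{-\pi^2/u}
\ge\exp\Bigl[-\frac{\pi^2/2+o(1)}{(1-5\beta)u}\Bigr].
\label{few}
\end{equation}

Define $k_0=\lfloor\beta/u\rfloor$ and $k_{j+1}=\lfloor3k_j/4\rfloor$. This sequence reaches $k_J=1$ after $J=O(\ln L)$ steps. Put $\beta_j=\beta(3/4)^j$, and follow $r_*$ by $J$ blocks with
\[
h_j=(\ln L)^{3/2}+\beta_js,\qquad j=0,\ldots,J-1 .
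\]
Their sum is at most $4\beta s+o(s)$, so the blocks end before time $t$. Their parameters satisfy $p_j\ge\beta_ju$ and $k_jp_j\le2\beta^2\le\theta_0$.

Suppose that block $j$ starts with at most $k_j$ confined lines. Add lines to make exactly $k_j$, and apply the second bound in Eq.~(\ref{two}). At most $k_{j+1}$ lines remain, with probability at least $(k_jp_j/8)^{k_j/2}$. Since $uk_j\le\beta_j$, the total cost is bounded by
\[
u\sum_{j<J}\frac{k_j}2\ln\frac8{k_jp_j}
\le\sum_{j<J}\frac{uk_j}2\ln\frac8{uk_j\beta_j}
\le\sum_{j\ge0}\frac{\beta_j}2\ln\frac8{\beta_j^2}
=O\Bigl(\beta\ln\frac1\beta\Bigr).
\]
Failures of confinement subtract only negligible terms. Combining this with Eq.~(\ref{few}) and letting $\beta\to0$ gives $u\ln\Prob[N(t)=1]\to-\pi^2/2$. This is Eq.~(\ref{tail}) for $q=\infty$.

As a check, the product in Eq.~(\ref{Hinf}) has the classical asymptotics $\ln H_\infty(e^{-u})\simeq-\pi^2/(2u)$ as $u\to0$. The typical and rare regimes therefore join with the same constant.

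We can now compute the moments of the age. For any $2\le q\le\infty$ and any $\nu>0$,
\begin{equation}
\frac{\langle A^\nu\rangle}{t^\nu}=\nu\int_0^\infty ds\,e^{-\nu s}Q(te^{-s},t).
\label{int}
\end{equation}
The function $\nu s+2\phi^2L/s$ has its minimum value $\phi\sqrt{8\nu L}$ at $s_*=\phi\sqrt{2L/\nu}$, which lies within the range of Eq.~(\ref{tail}). Since $Q(te^{-s},t)$ increases with $s$, the right side of Eq.~(\ref{int}) is at least
\[
e^{-\nu s_*}Q(te^{-s_*},t)=\exp\bigl[-\phi\sqrt{8\nu L}+o(\sqrt L)\bigr].
\]

For the upper bound, fix $\epsilon>0$ and split the integral at $s_i=i\epsilon\sqrt L$, with $0\le i\le\lceil\epsilon^{-2}\rceil$. By Eq.~(\ref{tail}), the interval $[s_{i-1},s_i]$ contributes at most
\[
e^{-\nu s_{i-1}}Q(te^{-s_i},t)
\le\exp\bigl[-\phi\sqrt{8\nu L}+\nu\epsilon\sqrt L+o(\sqrt L)\bigr].
\]
The remaining half-line contributes at most $e^{-\nu\sqrt L/\epsilon}$. Letting $\epsilon\to0$ after $t\to\infty$, we arrive at
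\begin{equation}
\langle A^\nu\rangle=t^\nu\exp\Bigl\{-\bigl[\phi+o(1)\bigr]\sqrt{8\nu\ln t}\Bigr\}.
\label{moments}
\end{equation}
The case $\nu=1$ is Eq.~(\ref{main}). In particular,
\begin{equation}
\ln\frac tT\simeq
\begin{cases}
\pi\sqrt{(\ln t)/2}, & q=2,\\
\pi\sqrt{2\ln t}, & q=\infty .
\end{cases}
\end{equation}

Unequal initial concentrations $\rho_i$ require no further work. In that case $Q=\langle\sum_i\rho_i^{N(t)}\rangle$, which lies between $\langle\rho^{N(t)}\rangle$ and $\langle\rho^{N(t)-1}\rangle$, where $\rho=\max_i\rho_i<1$. Equations (\ref{tail}) and (\ref{moments}) then hold with $\phi=\arccos\sqrt\rho$.

\section{SUMMARY AND OUTLOOK}

The age distribution of the voter model on the square lattice has been obtained for any number of states, both for typical spins and for the rare spins that determine the moments. Unlike in one dimension, it does not scale with $\tau/t$. The appropriate variable for typical spins is $\ln A/\ln t$.

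The average age is carried by spins of age $t\exp\{-[\phi+o(1)]\sqrt{2\ln t}\}$, which form a fraction $\exp\{-[\phi+o(1)]\sqrt{2\ln t}\}$ of the system. The resulting growth is sublinear, as Ref.~\cite{fkr} anticipated, but it is much faster than logarithmic. The approach to an effective exponent of one is slow: for $q=2$, the leading expression for $T/t$ is only about $10^{-3}$ at $t=10^4$. A quantitative comparison with simulations would require the corrections hidden in the $o(1)$ term, which we have not determined.

Our proof of Eq.~(\ref{tail}) does not cover $s$ of order $(\ln\ln t)^3$ or smaller, although this range does not affect the moments at the accuracy of Eq.~(\ref{moments}). We expect the formula to hold whenever $1\ll s\ll\ln t$. The zero-temperature Ising--Glauber model in two dimensions is a separate problem, since it lacks the duality with coalescing walks on which our analysis rests.

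\end{document}
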